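\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fr}{\mathbf{f}}
\newcommand{\wi}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cv}[2]{\langle #1\,;#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[A Short Proof for PLGT Correlations]{A Short Proof of the Topological Formula for Potts Lattice Gauge Theory Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan and Schweinhart expressed the covariance of two Wilson loop variables in Potts lattice gauge theory through homological events in the plaquette random cluster model, and proved three theorems on the correlation length. We give a self-contained proof of their formula from a character sum and a monotone limit. We then derive all three theorems from one comparison, obtained by conditioning on a single plaquette. The argument uses neither reflection positivity nor Betti numbers, and it extends the duality of correlation lengths from prime $q$ to every $q\geq 2$.
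\end{abstract}
\maketitle

\section{Introduction}

The study of gauge fields on a lattice goes back to Wegner~\cite{Weg} and Wilson~\cite{Wil}. In Potts lattice gauge theory (PLGT)~\cite{KPSS}, each $i$-cell of a cubical complex carries a spin in $\Z_q$. A configuration $f$ gains a factor $e^{\beta}$ for each $(i+1)$-cell, or \emph{plaquette}, around which the spins sum to zero. The case $i=0$ is the Potts model and the case $i=1$ is the gauge theory proper. The basic observables are the Wilson loop variables
\[W_\gamma(f)=\exp\big(2\pi\sqrt{-1}\,f(\gamma)/q\big)\]
of $i$-cycles $\gamma$.

Hiraoka and Shirai~\cite{HS} coupled PLGT, for prime $q$, to a random set $P$ of plaquettes called the plaquette random cluster model (PRCM). Work of Duncan and Schweinhart~\cite{DS22,DS23} and of Shklarov~\cite{Shk} extended the coupling to all $q$ and identified $\E W_\gamma$ with the probability that $\gamma$ bounds in $P$. The recent paper~\cite{DS26} gives a formula for the covariance of two loops and applies it to the correlation length. Our purpose is to simplify the proofs of that formula and of its applications.

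Throughout, $q\geq 2$ and $0\leq i\leq d-2$ are integers, $p=1-e^{-\beta}$, and $\Lambda_N=[-N,N]^d$. Homology has coefficients in $\Z_q$. The symbol $\#\in\{\fr,\wi\}$ specifies free or wired boundary conditions, and $\nu$ and $\mu$ denote the corresponding PLGT and PRCM. These are defined in Section~\ref{sec:background}. Covariances are bilinear: $\Cov(F,G)=\E FG-\E F\,\E G$.

\begin{Definition}
Let $\gamma,\gamma'$ be $i$-cycles. The event $V^\#_\gamma$ is that $[\gamma]=0$, and the event $V^\#_{\gamma,\gamma'}$ is that $[\gamma]=[\gamma']\neq 0$. For $\#=\fr$ the classes are taken in $H_i(P)$. For $\#=\wi$ they are taken in $H_i(P\cup\partial\Lambda)$ on a box $\Lambda$, while on $\Z^d$ the condition must hold in $H_i(P\cup\partial\Lambda_N)$ for all large $N$.
\end{Definition}

The main result is the following, which is Theorem 6 of~\cite{DS26} together with the one-loop identity quoted there.

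\begin{Theorem}\label{thm:formula}
Let $X$ be a box or $\Z^d$, let $\beta\geq0$, and let $\#\in\{\fr,\wi\}$. For all $i$-cycles $\gamma,\gamma'$ in $X$ we have $\E_\nu W_\gamma=\mu(V_\gamma^\#)$ and
\[\Cov_\nu\big(W_\gamma,W_{\gamma'}^{-1}\big)=\mu\big(V^\#_{\gamma,\gamma'}\big)+\Cov_\mu\big(V^\#_\gamma,V^\#_{\gamma'}\big).\]
\end{Theorem}

For the applications take $X=\Z^d$ and $\beta>0$. Set
\[\sigma_N=[0,1]^{i+1}\times\{N\}\times\{0\}^{d-i-2},\qquad \tau_N=\{0\}^{d-i-1}\times[N,N+1]\times[0,1]^i.\]
Two correlation lengths, $\xi=\xi^\#_{\beta,q,d,i}$ and $\hat\xi=\hat\xi^\#_{\beta,q,d,i}$, are defined in~\cite{DS26} by
\[-\frac1\xi=\lim_{N\to\infty}\frac{\log\Cov_\nu(W_{\partial\sigma_1},W_{\partial\sigma_N}^{-1})}{N},\qquad -\frac1{\hat\xi}=\lim_{N\to\infty}\frac{\log\Cov_\nu(W_{\partial\tau_0},W_{\partial\tau_N})}{N}.\]
We show that both limits exist and that they agree. A \emph{rectangle} $R$ is the set of plaquettes tiling an $(i+1)$-dimensional box. We also write $R$ for their sum, with a common orientation.

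\begin{Theorem}\label{thm:rate}
There is a number $m=m^\#_{\beta,q,d,i}\in[0,\infty)$ with the following property. Fix plaquettes $\sigma,\tau$, a coordinate vector $\e$, and $a,b\in\Z_q\setminus\{0\}$. If $R_N\ni\sigma$ and $R'_N\ni\tau+N\e$ are rectangles with $o(N)$ plaquettes, then
\[\lim_{N\to\infty}\frac1N\log\Cov_\nu\big(W_{\partial R_N}^a,W_{\partial R_N'}^b\big)=-m.\]
In particular, $\xi=\hat\xi=1/m\in(0,\infty]$.
\end{Theorem}

The dual parameters are
\[\beta^*(\beta)=\log\frac{e^\beta+q-1}{e^\beta-1},\qquad p^*=1-e^{-\beta^*}=\frac{q(1-p)}{q(1-p)+p}.\]
The map $\beta\mapsto\beta^*$ is a decreasing involution of $(0,\infty)$. The next three statements contain Theorems 7, 8 and 9 and Proposition 23 of~\cite{DS26}.

\begin{Theorem}\label{thm:highlow}
If $\min(p,p^*)<(d+1)^{-2}$ then $0<\xi^\#_{\beta,q,d,i}<\infty$. This covers all sufficiently small and all sufficiently large $\beta$.
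\end{Theorem}

\begin{Theorem}\label{thm:codim}
Let $\beta_c(q)$ be the critical point of the Potts model on $\Z^d$. Suppose that $\beta>\beta^*(\beta_c(q))$, or that $q=2$ and $\beta\neq\beta^*(\beta_c(2))$. Then $0<\xi^\#_{\beta,q,d,d-2}<\infty$.

Moreover, let $\ell(N)=o(N^{1/(d-1)})$ be positive integers, let $\gamma=\partial([0,\ell(N)]^{d-1}\times\{0\})$, and let $\gamma'=\gamma+N\e_d$ be its translate. There are $0<c_0<c_1<\infty$ with $e^{-c_1N}\leq\Cov_\nu(W_\gamma,W_{\gamma'}^{-1})\leq e^{-c_0N}$ for all $N\geq1$.
\end{Theorem}

\begin{Theorem}\label{thm:dual}
For every $q\geq2$,
\[\xi^{\fr}_{\beta,q,d,i}=\hat\xi^{\wi}_{\beta^*,q,d,d-i-2}=\xi^{\wi}_{\beta^*,q,d,d-i-2}.\]
\end{Theorem}

In~\cite{DS26}, Theorem~\ref{thm:formula} is deduced in a few lines from the one-loop identity, whose proof in~\cite{DS23} passes through an infinite volume coupling. We keep that deduction and prove the identity directly.

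The larger saving is in the applications. In~\cite{DS26}, the two terms of the formula are estimated separately in each regime. This takes decoupling arguments for the nonlocal events $V_\gamma$, a study of how Betti numbers change under Alexander duality, and a surgery on supercritical dual clusters. Reflection positivity is used for the existence of $\xi$ and for Theorem~\ref{thm:dual}, which is obtained for prime $q$. Here the formula serves only to give lower bounds. Conditioning on one plaquette then shows that Wilson loop covariances are comparable to $\Cov_\mu(\sigma\in P,\tau\in P)$. This local quantity is supermultiplicative, is unchanged by duality, and is bounded by a connection probability.

Several ingredients are classical or have close precedents. Shklarov~\cite{Shk} also treats the finite volume identity by discrete Fourier analysis, and the exchange of limits is the usual one for the random cluster model~\cite{Gri}. Lemma~\ref{lem:triangle} adapts the triangle inequality for covariances due to Graham~\cite{Gra} and van den Berg and Gandolfi~\cite{BG}; the latter paper points out its use for the existence of correlation lengths. The reduction from products of plaquette variables to pairs is Lebowitz's~\cite{Leb}. Plaquette covariances are related to Wilson loops in~\cite{DS26} as well, by an identity for $q=2$ and by reflection positivity for odd primes. For other approaches to decay at extreme temperatures, see~\cite{OS,For,AC}.

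Section~\ref{sec:background} defines the models and states the results we quote. Section~\ref{sec:prelim} contains three short lemmas. Section~\ref{sec:formulas} proves Theorem~\ref{thm:formula} and the comparison, and Section~\ref{sec:applications} proves the remaining theorems.

\section{Background and Previous Work}\label{sec:background}

A box is a set $\Lambda=\prod_{j=1}^d[a_j,b_j]$ with integers $a_j<b_j$, viewed as a cubical complex. Its \emph{interior} cells are those not contained in $\partial\Lambda$. Chains are finitely supported, and chains and cochains have coefficients in $\Z_q$. We define $W_\gamma$ for every $i$-chain $\gamma$.

We identify a set $S$ of plaquettes with the complex obtained by attaching it to the $i$-skeleton, and we write $B(S)$ for the group generated by $\{\partial\sigma:\sigma\in S\}$. Thus $[\gamma]=0$ in $H_i(S)$ means that $\gamma\in B(S)$.

\subsection{Potts Lattice Gauge Theory}
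For $f\in C^i(\Lambda)$, let $I_\sigma(f)$ be the indicator that $f(\partial\sigma)=0$, and put $I_S=\prod_{\sigma\in S}I_\sigma$.

\begin{Definition}
Free PLGT on $\Lambda$ is the measure $\nu^\fr_\Lambda(f)\propto\exp\big(\beta\sum_\sigma I_\sigma(f)\big)$ on $C^i(\Lambda)$. Wired PLGT $\nu^\wi_\Lambda$ is this measure conditioned on $I_\sigma=1$ for every plaquette of $\partial\Lambda$.
\end{Definition}

\subsection{The Plaquette Random Cluster Model}
We use the Edwards--Sokal coupling~\cite{ES} with a separate parameter $p_\sigma\in[0,1]$ for each plaquette of $\Lambda$:
\begin{equation}\label{eq:coupling}
K(f,P)\propto w(P)\,I_P(f),\qquad w(P)=\prod_{\sigma\in P}p_\sigma\prod_{\sigma\notin P}(1-p_\sigma).
\end{equation}
The plaquettes of $P$ are called \emph{open}, and $\omega_\sigma$ is the indicator of $\sigma\in P$. Free boundary conditions mean that $p_\sigma=p$ for all $\sigma$. Wired boundary conditions mean that $p_\sigma=1$ on $\partial\Lambda$ and $p_\sigma=p$ elsewhere.

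Summing over $P$ gives the weight $\prod_\sigma(1-p_\sigma+p_\sigma I_\sigma)$, so in these two cases the first marginal is $\nu^\#_\Lambda$. Summing over $f$ gives $w(P)$ times the number of $i$-cocycles of $P$, which is a constant multiple of $\abs{H^i(P)}$. The second marginal is therefore the PRCM $\mu^\#_\Lambda$. (Our convention that $\partial\Lambda$ is open in the wired case has no effect on the events $V^\wi$.) On $\Z^d$, both models are defined as weak limits along $\Lambda_N$.

Two properties can be read off from~\eqref{eq:coupling}.
\begin{itemize}
\item[(K1)] Given $f$, the $\omega_\sigma$ are independent with means $p_\sigma I_\sigma(f)$.
\item[(K2)] Conditioning on $\omega_\sigma=1$ or $\omega_\sigma=0$ is the same as resetting $p_\sigma$ to $1$ or $0$.
\end{itemize}

We use the Holley and FKG inequalities in the following form~\cite[Chapter 2]{Gri}. Let $\mu,\mu'$ be strictly positive probability measures on $\{0,1\}^E$, with $E$ finite. Suppose that
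\[\mu(\omega_\sigma=1\mid\omega=\zeta\text{ off }\sigma)\leq\mu'(\omega_\sigma=1\mid\omega=\zeta'\text{ off }\sigma)\quad\text{for all }\sigma\text{ and all }\zeta\leq\zeta'.\]
Then $\mu'$ stochastically dominates $\mu$. If the hypothesis holds with $\mu'=\mu$, then increasing functions have nonnegative covariance under $\mu$.

When $i=0$ the PRCM is the classical random cluster model. Theorem~\ref{thm:codim}, and no other result here, needs two theorems about that model. Both are also used in~\cite{DS26}.

\begin{Theorem}\label{thm:quoted}
Let $i=0$, and let $\mu$ be the free or wired measure on $\Z^d$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.2]{DRT})} If $\beta<\beta_c(q)$, there is a $\lambda>0$ such that $\mu(0\leftrightarrow\partial\Lambda_n)\leq e^{-\lambda n}$ for all $n\geq1$.
\item[(b)] \textup{(\cite[Theorem 1.3]{DGR})} If $d\geq3$, $q=2$ and $\beta>\beta_c(2)$, there is a $\lambda>0$ such that $\abs{\Cov_\mu(A,A')}\leq e^{-\lambda n}$ whenever $n\geq 1$, the event $A$ depends on edges in $\Lambda_n$, and the event $A'$ depends on edges outside $\Lambda_{2n}$.
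\end{enumerate}
\end{Theorem}

For $d=2$ we will also use that $\beta_c(q)=\log(1+\sqrt q)$, the fixed point of $\beta^*$; see~\cite{DRT}.

\section{Topological Preliminaries}\label{sec:prelim}

Let $S$ be a finite set of plaquettes. For fixed $f$, the map $\eta\mapsto W_\eta(f)$ is a character of $B(S)$, and it is trivial exactly when $I_S(f)=1$. Hence
\begin{equation}\label{eq:character}
I_S=\frac1{\abs{B(S)}}\sum_{\eta\in B(S)}W_\eta.
\end{equation}
In the next two lemmas the parameters $p_\sigma$ are arbitrary, and $\nu,\mu$ are the marginals of $K$.

\begin{Lemma}\label{lem:finite}
We have $\mu(P)\propto w(P)/\abs{B(P)}$, and $\E_\nu W_\gamma=\mu(\gamma\in B(P))$ for every $i$-chain $\gamma$ in $\Lambda$.
\end{Lemma}

\begin{proof}
The uniform average of $W_{\gamma+\eta}$ over $C^i(\Lambda)$ is $1$ if $\gamma+\eta=0$ and is $0$ otherwise. By~\eqref{eq:character}, the uniform average of $W_\gamma I_P$ is therefore $\mathbf 1\{\gamma\in B(P)\}/\abs{B(P)}$. Taking $\gamma=0$ gives the first claim. Multiplying by $w(P)$ and summing over $P$ gives the second.
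\end{proof}

\begin{Lemma}\label{lem:monotone}
The measure $\mu$ satisfies the FKG inequality and is stochastically increasing in the parameters. Given all other plaquettes, $\sigma$ is open with probability between $p_\sigma/q$ and $p_\sigma$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, this conditional probability is
\begin{equation}\label{eq:conditional}
\frac{p_\sigma}{p_\sigma+(1-p_\sigma)k},\qquad k=\frac{\abs{B(P\cup\sigma)}}{\abs{B(P\setminus\sigma)}}.
\end{equation}
Here $k$ is the order of $\partial\sigma$ modulo $B(P\setminus\sigma)$. It lies in $[1,q]$ and decreases as $P$ grows, so~\eqref{eq:conditional} increases in both $P$ and $p_\sigma$. The Holley and FKG inequalities apply when all parameters lie in $(0,1)$, and the general case follows by continuity.
\end{proof}

\begin{Lemma}\label{lem:project}
Let $\gamma$ be an $i$-chain in $\Lambda$ and let $P$ be any set of plaquettes of $\Z^d$. Then $\gamma\in B(P\cup\partial\Lambda)$ if and only if $\gamma\in B((P\cap\Lambda)\cup\partial\Lambda)$.
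\end{Lemma}

\begin{proof}
The nearest point projection onto $\Lambda$ induces a chain map $\pi$. It fixes the cells of $\Lambda$ and sends every other cell to a cell of $\partial\Lambda$ or to $0$. If $\gamma=\partial c$ with $c$ supported on $P\cup\partial\Lambda$, then $\gamma=\partial(\pi c)$, and $\pi c$ is supported on $(P\cap\Lambda)\cup\partial\Lambda$. The converse is immediate.
\end{proof}

Now let $\Lambda\subset\Lambda'$. By Lemma~\ref{lem:finite}, $\mu^\fr_\Lambda$ is obtained from $\mu^\fr_{\Lambda'}$ by lowering the parameters outside $\Lambda$ to $0$. Likewise $\mu^\wi_\Lambda$ is obtained from $\mu^\wi_{\Lambda'}$ by raising to $1$ all parameters except those of interior plaquettes of $\Lambda$. Indeed, by Lemma~\ref{lem:project} the two measures give the same orders $k$ in~\eqref{eq:conditional}.

So $\mu_\Lambda^\fr$ increases with $\Lambda$ and $\mu_\Lambda^\wi$ decreases. Each has a weak limit that does not depend on the sequence of boxes exhausting $\Z^d$, and is therefore invariant under lattice symmetries.

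\section{Topological Formulas}\label{sec:formulas}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
On a box, the one-loop identity is Lemma~\ref{lem:finite}. On $\Z^d$, fix an $i$-chain $\gamma$. For $n$ so large that $\gamma$ lies in $\Lambda_n$, set
\[A_n^\fr=\{\gamma\in B(P\cap\Lambda_n)\},\qquad A_n^\wi=\{\gamma\in B(P\cup\partial\Lambda_n)\}.\]
These are increasing events, and they are determined inside $\Lambda_n$ by Lemma~\ref{lem:project}. The events $A_n^\fr$ increase to $V_\gamma^\fr$. The events $A_n^\wi$ decrease to $V_\gamma^\wi$, as one sees by applying Lemma~\ref{lem:project} to $\Lambda_n$ and $P\cup\partial\Lambda_{n+1}$.

It follows that, for $n\leq N$, the number $\mu^\#_{\Lambda_N}(A_n^\#)$ is nondecreasing in both indices if $\#=\fr$, and nonincreasing in both if $\#=\wi$. Its diagonal and iterated limits therefore agree:
\[\lim_{N\to\infty}\E_{\nu^\#_{\Lambda_N}}W_\gamma=\lim_{N\to\infty}\mu^\#_{\Lambda_N}(A^\#_N)=\lim_{n\to\infty}\mu(A_n^\#)=\mu(V_\gamma^\#).\]
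The $W_\gamma$ span the local functions, so the weak limit $\nu$ exists and $\E_\nu W_\gamma=\mu(V^\#_\gamma)$.

In every case, the chains $\gamma$ for which $V_\gamma$ occurs form a group, and $V_{\gamma,\gamma'}=V_{\gamma-\gamma'}\setminus V_\gamma$. (For the wired measure on $\Z^d$ this uses that the $A_n^\wi$ are nested.) Thus $V_{-\gamma'}=V_{\gamma'}$, and $V_{\gamma-\gamma'}$ is the disjoint union of $V_{\gamma,\gamma'}$ and $V_\gamma\cap V_{\gamma'}$. Hence
\[\Cov_\nu\big(W_\gamma,W_{\gamma'}^{-1}\big)=\mu(V_{\gamma-\gamma'})-\mu(V_\gamma)\mu(V_{\gamma'})=\mu(V_{\gamma,\gamma'})+\Cov_\mu(V_\gamma,V_{\gamma'}).\qedhere\]
\end{proof}

From now on $\beta>0$, and we write $\cv FG=\Cov_\nu(F,G)$. On a box, the last computation is valid for arbitrary parameters $p_\sigma$ and arbitrary chains, with $V_\gamma=\{\gamma\in B(P)\}$. Together with FKG it gives
\begin{equation}\label{eq:lower}
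\cv{W_\gamma}{W_{\gamma'}^{-1}}\geq\mu(V_{\gamma,\gamma'})\geq0.
\end{equation}
Call an observable \emph{positive definite} if it is a nonnegative linear combination of Wilson variables. By~\eqref{eq:lower}, any two such observables have nonnegative covariance; this is a case of Ginibre's inequality~\cite{Gin}. By~\eqref{eq:character}, $I_S$ is positive definite, and so is $q^{\abs S}I_S-W_\gamma$ for each $\gamma\in B(S)$. Therefore
\begin{equation}\label{eq:upper}
\cv{W_\gamma}{G}\leq q^{\abs S}\cv{I_S}{G}\qquad\text{for $\gamma\in B(S)$ and positive definite $G$.}
\end{equation}

We prove the next two lemmas in a large box, with free or wired boundary conditions, in which all cells involved are interior. Like~\eqref{eq:upper}, they concern local observables and have constants independent of the box, so they also hold on $\Z^d$. The first is the key step.

\begin{Lemma}\label{lem:triangle}
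For positive definite $F,G$ and any plaquette $\rho$,
\[\cv FG\geq4p^2\cv F{I_\rho}\cv{I_\rho}G.\]
\end{Lemma}

\begin{proof}
By (K2), conditioning on $\omega_\rho$ only changes a parameter, so the conditional covariance of $F$ and $G$ is nonnegative. Since $\omega_\rho$ takes two values, $\E(F\mid\omega_\rho)$ is an affine function of $\omega_\rho$, with slope $\Cov(F,\omega_\rho)/\Var\omega_\rho$. The law of total covariance gives
\[\cv FG\geq\Cov\big(\E(F\mid\omega_\rho),\E(G\mid\omega_\rho)\big)=\frac{\Cov(F,\omega_\rho)\Cov(\omega_\rho,G)}{\Var\omega_\rho}.\]
Finally $\Var\omega_\rho\leq1/4$, and (K1) gives $\Cov(F,\omega_\rho)=p\cv F{I_\rho}\geq0$, and likewise for $G$.
\end{proof}

\begin{Lemma}\label{lem:local}
Let $c$ be an $(i+1)$-chain with support $S$. Suppose that $\sigma\in S$ has an $i$-face $\alpha$ lying in no other plaquette of $S$. Then $\cv{W_{\partial c}}{I_\sigma}\geq\varepsilon^{\abs S}$, where $\varepsilon=p(1-p)^{2d}/q^2$.
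\end{Lemma}

\begin{proof}
Let $a\neq0$ be the coefficient of $\sigma$ in $c$, and put $\gamma=\partial c$ and $\gamma'=a\,\partial\sigma$. Suppose that $S\setminus\sigma$ is open and that the at most $2d$ plaquettes containing $\alpha$ are closed. Then $\gamma-\gamma'\in B(P)$. Also $\gamma\notin B(P)$, because $\alpha$ has coefficient $\pm a$ in $\gamma$ and coefficient $0$ in every element of $B(P)$. So $V_{\gamma,\gamma'}$ occurs. By~\eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:monotone},
\[q\cv{W_\gamma}{I_\sigma}\geq\cv{W_\gamma}{W_{\gamma'}^{-1}}\geq\mu(V_{\gamma,\gamma'})\geq(p/q)^{\abs S}(1-p)^{2d}.\qedhere\]
\end{proof}

We now work on $\Z^d$ and define
\[g(\sigma,\tau)=4p^2\cv{I_\sigma}{I_\tau}\in[0,1].\]
By (K1), $g(\sigma,\tau)=4\Cov_\mu(\omega_\sigma,\omega_\tau)$ when $\sigma\neq\tau$. By Lemma~\ref{lem:triangle},
\begin{equation}\label{eq:super}
g(\sigma,\tau)\geq g(\sigma,\rho)\,g(\rho,\tau).
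\end{equation}

Call two plaquettes \emph{neighbors} if they are distinct, non-opposite faces of one $(i+2)$-cell, and let $\dist$ be the resulting graph distance. A plaquette has a common neighbor with each of its unit translates, and any one of its spanning directions can be exchanged for an unused direction by passing to a neighbor. So the graph is connected, and two plaquettes of a rectangle $R$ are at distance at most $2\abs R$.

Suppose that $\sigma,\tau$ are neighboring faces of $Q$, and let $c$ be $\partial Q$ with its $\tau$ term deleted. Then $\partial c=\pm\partial\tau$, and Lemma~\ref{lem:local} applies with $\alpha=\sigma\cap\tau$. By~\eqref{eq:upper},
\[g(\sigma,\tau)\geq4p^2q^{-1}\varepsilon^{2i+3}=:e^{-L}.\]
Iterating~\eqref{eq:super} along paths shows that $g$ is strictly positive and that
\begin{equation}\label{eq:lipschitz}
\abs{\log g(\sigma,\tau)-\log g(\sigma',\tau')}\leq L\big(\dist(\sigma,\sigma')+\dist(\tau,\tau')\big).
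\end{equation}

\begin{Proposition}\label{prop:compare}
There is a constant $C=C(\beta,q,d)$ with the following property. Let $R,R'$ be rectangles with no plaquette in common, and let $n=\abs R+\abs{R'}$. For all $\sigma\in R$, $\tau\in R'$ and $a,b\in\Z_q\setminus\{0\}$,
\[C^{-n}g(\sigma,\tau)\leq\cv{W_{\partial R}^a}{W_{\partial R'}^b}\leq C^ng(\sigma,\tau).\]
\end{Proposition}

\begin{proof}
By~\eqref{eq:lipschitz}, the values of $g$ on $R\times R'$ agree up to a factor $e^{2Ln}$. It therefore suffices to prove each bound for some pair $\sigma,\tau$. Write $F=W_{\partial R}^a$ and $G=W_{\partial R'}^b$.

For the lower bound, take $\sigma$ and $\tau$ to be corner plaquettes. Two applications of Lemma~\ref{lem:triangle}, followed by Lemma~\ref{lem:local} for the chains $aR$ and $bR'$, give
\[\cv FG\geq4p^2\cv F{I_\sigma}\,g(\sigma,\tau)\,\cv{I_\tau}G\geq4p^2\varepsilon^ng(\sigma,\tau).\]

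For the upper bound, put $\omega_R=\prod_{\sigma\in R}\omega_\sigma$. By~\eqref{eq:upper} and (K1),
\[\cv FG\leq q^n\cv{I_R}{I_{R'}}=(q/p)^n\Cov_\mu(\omega_R,\omega_{R'})\leq(q/p)^n\sum_{\sigma\in R,\,\tau\in R'}\Cov_\mu(\omega_\sigma,\omega_\tau).\]
The last step is FKG, applied once on each side, since $\sum_{\sigma\in R}\omega_\sigma-\omega_R$ is increasing. The sum is at most $n^2$ times the largest value of $g$ on $R\times R'$.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $u(N)=g(\sigma,\sigma+N\e)\in(0,1]$. By~\eqref{eq:super} and translation invariance, $u(M+N)\geq u(M)u(N)$. By Fekete's lemma, $-N^{-1}\log u(N)$ converges to some $m\in[0,\infty)$. By~\eqref{eq:lipschitz},
\begin{equation}\label{eq:mass}
\lim_{N\to\infty}N^{-1}\log g(\sigma',\tau'+N\e)=-m\qquad\text{for all plaquettes }\sigma',\tau'.
\end{equation}
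By lattice symmetry, $m$ does not depend on $\e$. The rectangles $R_N$ and $R_N'$ are disjoint for large $N$, and Proposition~\ref{prop:compare} shows that the logarithm of their covariance is $\log g(\sigma,\tau+N\e)+o(N)$.
\end{proof}

It remains to study the number $m$ in~\eqref{eq:mass}. We start with duality. Each $k$-cell $\sigma$ of $\Z^d$ crosses one $(d-k)$-cell $\sigma^\bullet$ of the shifted lattice $\Z^d+(\frac12,\dots,\frac12)$. This correspondence turns $\partial$ into the coboundary $\delta$, up to sign. It matches the cells of $\Lambda=\prod_j[a_j,b_j]$ with the interior cells of $\Lambda^\bullet=\prod_j[a_j-\frac12,b_j+\frac12]$. Let $P^\bullet$ consist of the duals of the closed plaquettes of $\Lambda$. The following fact is proved in~\cite{DS24}; a direct count suffices.

\begin{Lemma}\label{lem:duality}
If $P$ has law $\mu^\fr_\Lambda$ with parameters $(\beta,i)$, then $P^\bullet\cup\partial\Lambda^\bullet$ has law $\mu^\wi_{\Lambda^\bullet}$ with parameters $(\beta^*,d-i-2)$.
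\end{Lemma}

\begin{proof}
Let $Z(P)$ be the group of $(i+1)$-cycles supported on $P$, so that $\abs{B(P)}=q^{\abs P}/\abs{Z(P)}$. Since $\abs P+\abs{P^\bullet}$ is constant and $p^*/(1-p^*)=q(1-p)/p$, Lemma~\ref{lem:finite} gives
\[\mu^\fr_\Lambda(P)\propto(p/q)^{\abs P}(1-p)^{\abs{P^\bullet}}\abs{Z(P)}\propto(p^*)^{\abs{P^\bullet}}(1-p^*)^{\abs P}\abs{Z(P)}.\]
Passing to dual cells identifies $Z(P)$ with the group of $(d-i-1)$-cocycles of $\Lambda^\bullet$ that vanish on $P^\bullet\cup\partial\Lambda^\bullet$. A box is contractible and $d-i-1\geq1$. These cocycles are therefore exactly the cochains $\delta f$ with $f\in C^{d-i-2}(\Lambda^\bullet)$ and $I_{P^\bullet\cup\partial\Lambda^\bullet}(f)=1$, and each arises from $\abs{\ker\delta}$ choices of $f$. Hence $\abs{Z(P)}\propto\sum_fI_{P^\bullet\cup\partial\Lambda^\bullet}(f)$, and we recover the wired weight from~\eqref{eq:coupling}.
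\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We have $\omega_{\sigma^\bullet}=1-\omega_\sigma$. Letting $\Lambda$ grow in Lemma~\ref{lem:duality} shows that, for $\sigma\neq\tau$, the value $g(\sigma,\tau)$ in the free model equals $g(\sigma^\bullet,\tau^\bullet)$ in the dual wired model. By~\eqref{eq:mass}, $m^\fr_{\beta,q,d,i}=m^\wi_{\beta^*,q,d,d-i-2}$, and Theorem~\ref{thm:rate} finishes the proof.
\end{proof}

Since $(\beta,i)\mapsto(\beta^*,d-i-2)$ is an involution, Theorem~\ref{thm:dual} also holds with $\fr$ and $\wi$ exchanged.

To show that $m>0$ we use a standard cluster exploration. Let $\mathcal C$ be the set of plaquettes reachable from $\sigma$ by a path of open plaquettes in which consecutive ones share an $i$-face. It is empty if $\sigma$ is closed. Let $E_N$ be the local event that $\mathcal C$ contains a point at $\ell^\infty$-distance at least $N$ from $\sigma$.

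\begin{Lemma}\label{lem:cluster}
For $N\geq1$ we have $g(\sigma,\sigma+N\e)\leq4\mu(E_N)$.
\end{Lemma}

\begin{proof}
Put $\tau=\sigma+N\e$ and work in a large box. Condition on $\mathcal C=T$, where $\sigma\in T$ and $\tau\notin T$. Let $\overline T$ be the set of plaquettes that have an $i$-face in common with a plaquette of $T$. The conditioning says that $T$ is open and $\overline T\setminus T$ is closed. Then $T$ and $P\setminus T$ share no $i$-face, so $B(P)=B(T)\oplus B(P\setminus T)$.

By Lemma~\ref{lem:finite}, $P\setminus T$ is distributed as the PRCM with the parameters on $\overline T$ lowered to $0$. By Lemma~\ref{lem:monotone}, $\mu(\tau\in P\mid\mathcal C=T)\leq\mu(\tau\in P)$. Summing over $T$ gives
\[\mu(\sigma,\tau\in P)\leq\mu(\tau\in\mathcal C)+\mu(\sigma\in P)\,\mu(\tau\in P).\]
Thus $\Cov_\mu(\omega_\sigma,\omega_\tau)\leq\mu(E_N)$, and this inequality passes to the infinite volume limit.
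\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:highlow}]
By duality we may assume that $p<(d+1)^{-2}$. A plaquette shares an $i$-face with at most $4(i+1)(d-i)\leq(d+1)^2$ others. On $E_N$ there is an open self-avoiding path of $N$ steps from $\sigma$. By Lemma~\ref{lem:monotone}, each such path is open with probability at most $p^N$. So $\mu(E_N)\leq((d+1)^2p)^N$, and $m>0$ by Lemma~\ref{lem:cluster}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
By duality, the first claim says that $m>0$ for $i=0$ when $\beta<\beta_c(q)$, and when $q=2$ and $\beta>\beta_c(2)$. Let $\sigma$ be an edge at the origin.

If $\beta<\beta_c(q)$, then Lemma~\ref{lem:cluster} and Theorem~\ref{thm:quoted}(a) give $m\geq\lambda$. If $q=2$, $\beta>\beta_c(2)$ and $d\geq3$, apply Theorem~\ref{thm:quoted}(b) to the events $\{\sigma\in P\}$ and $\{\sigma+N\e\in P\}$, with $n=\lfloor N/3\rfloor$. This gives $m\geq\lambda/3$. If $d=2$, then $\beta_c$ is self-dual, so the case $\beta>\beta_c$ follows from the case $\beta<\beta_c$ by duality.

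The loops $\gamma,\gamma'$ bound disjoint rectangles with $\ell(N)^{d-1}=o(N)$ plaquettes. By Theorem~\ref{thm:rate}, the second claim holds for large $N$ with any $0<c_0<m<c_1$. For every $N\geq1$ the covariance is positive by Proposition~\ref{prop:compare}, and it is at most $1-\mu(V_\gamma)\mu(V_{\gamma'})<1$. Adjusting $c_0$ and $c_1$ therefore covers the finitely many remaining $N$.
\end{proof}

\end{document}
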